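# The Randomized Communication Complexity of Multi-Buyer Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how much communication is needed to run an exactly optimal auction among many buyers with real-valued, multi-dimensional types. Rubinstein and Zhao showed that, for a single buyer, randomization makes the expected communication finite. We prove that the same holds for any number of independent buyers and any feasibility constraint.

Every Bayesian incentive compatible mechanism with bounded payments can be replaced by an incentive compatible protocol with exactly the same interim allocations and payments. With $k$ buyers and $n$ items, each buyer sends $O(n\log(kn))$ bits in expectation for additive or unit-demand valuations, and $O(2^n(n+\log k))$ bits for arbitrary valuations. Thus competition costs each buyer only a logarithmic overhead over the single-buyer protocols. The main tool is an isolation lemma for arbitrary product distributions.

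We also show that the theorem fails for ex-post incentive compatibility and for correlated buyers, already with two buyers and a constant number of outcomes.

## 1 Introduction

Optimal mechanisms are usually described through the revelation principle: every buyer reports his type, and the seller computes the outcome. When types are real vectors, this takes infinitely many bits. The difficulty is real even for one buyer and two items, where the optimal auction may offer a continuum of lotteries [DDT17] and so has no finite deterministic protocol [BGN17].

Rubinstein and Zhao [RZ21] found a way around it for one buyer. The buyer streams the digits of the lottery he wants, and the seller stops him once she has enough digits to sample from it. Their protocol is exactly incentive compatible, exactly optimal, and short in expectation.

Most auctions have more than one buyer, and then this argument breaks down. Buyers compete, so their lotteries cannot be sampled separately. The outcome is a function of all the types together, and this function may have arbitrarily high communication complexity even when there are only a few outcomes. Nor is there a tractable description of which lotteries are jointly feasible: Border's theorem [Bor91] is unlikely to extend much beyond additive buyers [GNR15]. To our knowledge, no finite bound on expected communication was known for exactly optimal auctions with two or more multi-dimensional buyers.

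In this paper we give such a bound for every quasi-linear environment with finitely many outcomes, independent buyers and bounded payments. The bound does not depend on the prior or on the number of feasible outcomes.

### Modeling assumptions in brief

The prior and the protocol are public. Different buyers have independent types, but one buyer's values for different items may be arbitrarily correlated. Buyers are risk-neutral and the seller is not strategic. Messages are sealed, meaning that a buyer does not see the other buyers' messages, as in the Bayesian model of [FS09].

We measure a buyer's communication in expectation over the other buyers' types and over all coins. The bounds hold for every type of that buyer, and even if he deviates. As in [RZ21], interim payments lie in $[0,U]$ for some finite $U$, and the bounds do not depend on $U$. This is automatic for individually rational auctions with bounded values and nonnegative payments.

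### Our auction protocols

The *reduced form* of a mechanism lists, for each buyer and each of his types, his expected allocation and expected payment. It determines the revenue, the welfare and every buyer's interim utility.

**Theorem** (see Theorem 5.1 and Corollary 5.3). *Suppose that there are $k$ independent buyers, and that each buyer's allocation is one of at most $B$ vectors in $[0,1]^d$, over which his value is linear. Then, under any feasibility constraint, the reduced form of every Bayesian incentive compatible (BIC) mechanism is implemented exactly by a BIC protocol in which each buyer sends $O(d\log(kB))$ bits in expectation.*

For auctions of $n$ items we obtain the following bounds.

| Valuations | One buyer [RZ21] | Each of $k$ buyers |
|---|---|---|
| Additive | $O(n\log n)$ | $O(n\log(kn))$ |
| Unit-demand | $O(n\log n)$ | $O(n\log(kn))$ |
| Arbitrary | $O(2^n n)$ | $O(2^n(n+\log k))$ |

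The protocols use at most two rounds in expectation, and the seller says nothing except "continue" or "stop". Already for one buyer, unit-demand valuations need $\Omega(n)$ bits and XOS valuations need $2^{\Omega(n)}$ bits [RZ21].

The theorem is not specific to revenue or to auctions. For example, it applies to exact welfare maximization and to public projects.

### Communication lower bounds

Both the Bayesian solution concept and independence are needed.

**Theorem** (see Theorems 6.1 and 7.1). *For every constant $C$:*

- *There are two independent buyers, eight outcomes, and an ex-post IC mechanism whose reduced form cannot be implemented by any ex-post IC protocol with at most $C$ bits in expectation.*
- *There are two correlated buyers for whom no protocol allocates a single item efficiently with at most $C$ bits in expectation.*

By our main theorem, the reduced form in the first item has a BIC protocol whose cost is an absolute constant. So the gap in communication between Bayesian and ex-post incentives is unbounded. The mechanism in that example is not revenue-optimal, and we leave the following question open.

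**Open Question 1.1.** Can revenue-optimal ex-post IC auctions for independent buyers be run with expected communication bounded in terms of $k$ and $n$ alone?

### Technical highlights: changing the mechanism

In general no short protocol reproduces a given mechanism on every type profile, so we preserve only its reduced form. For finite priors, every reduced form is approximated by a rule of a special kind. The rule assigns to each type a vector of virtual values, adds hidden noise to each outcome, and maximizes the total.

We give an exact protocol for each such rule, with a cost that does not depend on the number of types or on the quality of the approximation. All these protocols lie in one compact space. A limit point is therefore a protocol for the original mechanism, with no approximation error.

### Technical highlights: isolating the winner

The main difficulty is to find the maximizer *with certainty* from a few bits. Virtual values can be arbitrarily large, and arbitrarily close to ties, so binary digits are useless. There are also exponentially many outcomes, so a union bound over pairs of outcomes is too expensive.

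Instead we coarsen one buyer at a time. Whatever is known about the other buyers, its effect on buyer $i$ is summarized by at most $B^2$ thresholds in fixed directions. Buyer $i$ reports his position relative to two sets of quantiles: those of his own virtual values, and those of the thresholds he faces. The first set keeps the protocol short when another buyer has an unusual type. The second keeps it short when he has one himself.

### Related work

Our starting point is [RZ21], from which we borrow three devices: revealing only whether the protocol continues, correcting messages that match no type, and charging either $0$ or $U$. That work was motivated by the menu-size results of [HN19, BGN17]. Rubinstein and Zhou [RZh23] study quantum protocols, also for a single buyer.

Fadel and Segal [FS09] introduced the communication cost of incentives and bounded the Bayesian overhead by an exponential in the cost without incentives. Our bound applies even when the original rule has no finite protocol. For one item, Arrow, Pesotchinsky and Sobel [APS81] find the highest of several i.i.d. values with finitely many questions in expectation, and [BNS07] study the loss from a fixed number of bits. For worst-case welfare maximization, see [NS06, AKSW20, RTWZ24].

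Cai, Daskalakis and Weinberg [CDW12] showed, for finite priors, that every feasible reduced form is implemented by a distribution over virtual welfare maximizers. Lemma 3.1 is a standard entropy-regularized version of this idea; see [DHKN17] for a related use of entropy.

Lemma 4.1 is in the spirit of the isolation lemma [MVV87] and of the winner-gap bounds of [BV06]. Those results need weights with independent, well-spread coordinates, whereas each of our buyers has an arbitrary distribution. Kremer, Nisan and Ron [KNR99] bound one-way communication under product distributions by VC dimension, but their protocols may err.

## 2 Model and definitions

Logarithms are base 2, except for $\ln$. We write $[N]=\{1,\dots,N\}$.

**Definition 2.1** (Environments). An *$(m,d,B)$-environment* with $k$ buyers, where $B\ge2$, consists of:

- a finite set of feasible outcomes $\Omega=\Omega_1\times\dots\times\Omega_m$, whose factors are called *components*;
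- for each buyer $i$ and component $c$, an allocation map $a_{i,c}:\Omega_c\to[0,1]^d$ that takes at most $B$ values.

We write $a_i(o)=(a_{i,c}(o_c))_{c\le m}\in[0,1]^{md}$. Buyer $i$ has a type $t_i$ in a standard Borel space and a measurable valuation $v_i(t_i)\in\mathbb R^{md}$. His utility from outcome $o$ and payment $p$ is $v_i(t_i)\cdot a_i(o)-p$. Types are independent, except in Section 7.

Taking $m=1$ allows any feasibility constraint. Several components serve only to improve the bound when the constraint decomposes, as it does for additive buyers.

**Definition 2.2** (Mechanisms). A *mechanism* is a measurable map from type profiles to distributions over outcomes and payments. Its *reduced form* consists of the functions
$$t_i\mapsto\big(\mathbb E[a_i(o)\mid t_i],\ \mathbb E[p_i\mid t_i]\big).$$
It is *BIC* if a truthful report maximizes each type's expected utility when the others are truthful. It is *ex-post IC* if this holds for every fixed profile of the others' types, in expectation over the mechanism's coins.

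### 2.1 Streaming protocols

**Definition 2.3** (Streaming protocols). Fix block lengths $b_1,b_2,\dots$. In round $r$ of a *streaming protocol*, every buyer privately sends $b_r$ bits to the seller. Using these messages, the earlier ones and her coins, the seller either stops and announces an outcome and payments, or asks everyone to continue.

The protocol comes with a suggested, possibly randomized, strategy for each type. It is *BIC* if these strategies form a Bayes–Nash equilibrium.

A buyer learns nothing during the protocol except that it has not stopped. Hence his pure strategies are the infinite strings $s\in S:=\{0,1\}^{\mathbb N}$, where $s$ lists what he would send if the protocol never stopped. We give $S$ the product topology, in which it is compact and metrizable.

In the proofs, payments will be part of the outcome. The seller's behavior is then described by a *stopping rule* $y$. For prefixes $u_1,\dots,u_k$ of $r$ blocks each, $y(u_1,\dots,u_k;o)$ is the probability that, on strings with these prefixes, she stops exactly in round $r$ with outcome $o$. These numbers are nonnegative, and along any profile of strings they sum to at most $1$.

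Conversely, every such family of numbers defines a protocol. In each round the seller divides the current entries of $y$ by the probability of not having stopped earlier, and uses the results as her stopping probabilities.

Given $y$ and the distributions of the other buyers' strings, let $\Pi_i(s)$ be buyer $i$'s expected allocation when he uses the string $s$. A run that never stops contributes zero. We call the protocol *fast* if
$$\Pr[\text{more than $r$ rounds}\mid \text{buyer $i$ uses } s]\le 2^{-r}\qquad\text{for all } i,\ s\in S,\ r\ge1. \tag{1}$$

## 3 Noisy virtual welfare maximizers

In this section and the next there is one component, there are no payments, and each buyer has finitely many types, all of positive probability.

Let $g(o)$, for $o\in\Omega$, be independent standard Gumbel variables. Given *virtual values* $\varphi_i(t_i)\in\mathbb R^d$, the *noisy maximizer* chooses the outcome that maximizes
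$$g(o)+\sum_i\varphi_i(t_i)\cdot a_i(o).$$
The maximizer is almost surely unique. By the Gumbel-max identity, it equals $o$ with probability proportional to $\exp\big(\sum_i\varphi_i(t_i)\cdot a_i(o)\big)$.

**Lemma 3.1.** *Let $z_i(t_i)=\mathbb E[a_i(o)\mid t_i]$ be the reduced form of any mechanism, and let $\eta>0$. There is a noisy maximizer whose reduced form $\hat z$ satisfies $\|\hat z_i(\tau)-z_i(\tau)\|_\infty\le\eta$ for every buyer $i$ and type $\tau$.*

*Proof.* View all the virtual values as one finite-dimensional vector $\varphi$, and define
$$G(\varphi)=\mathbb E_t\Big[\ln\sum_{o}\exp\Big(\sum_i\varphi_i(t_i)\cdot a_i(o)\Big)\Big]-\sum_i\mathbb E\big[\varphi_i(t_i)\cdot z_i(t_i)\big].$$
The second term is the expected virtual welfare of the given mechanism. The first is at least the expected maximum virtual welfare. So $G\ge0$.

For $\varepsilon>0$, let $\varphi$ minimize $G(\varphi)+\varepsilon\|\varphi\|_2^2$. Then $\varepsilon\|\varphi\|_2^2\le G(0)=\ln|\Omega|$ and $\nabla G(\varphi)=-2\varepsilon\varphi$. Hence
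$$\|\nabla G(\varphi)\|_2\le2\sqrt{\varepsilon\ln|\Omega|}.$$
The gradient of $G$ with respect to $\varphi_i(\tau)$ is $\Pr[t_i=\tau]\,(\hat z_i(\tau)-z_i(\tau))$. There are finitely many types, so a small enough $\varepsilon$ gives the lemma. ∎

## 4 An isolation lemma for product distributions

Let $\varphi_1,\dots,\varphi_k$ be independent random vectors with finite supports $\Phi_i\subset\mathbb R^d$. Let $g$ be as above and independent of them.

Given $g$ and nonempty sets $X_i\subseteq\Phi_i$, we say that $(X_1,\dots,X_k)$ *certifies* the outcome $o$ if
$$g(o)-g(o')+\sum_i\min_{x\in X_i}x\cdot\big(a_i(o)-a_i(o')\big)>0\qquad\text{for all }o'\ne o. \tag{2}$$
A certified outcome is the unique maximizer at every point of $X_1\times\dots\times X_k$. It remains certified if the sets shrink.

For a partition $\mathcal P$, we write $\mathcal P(x)$ for the cell containing $x$.

**Lemma 4.1** (Isolation). *For every integer $q\ge1$ there are partitions $\mathcal P_i$ of $\Phi_i$, each with at most $(5B^2q)^d$ cells, with the following property. For every buyer $i$ and every fixed value of $\varphi_i$,*
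$$\Pr_{g,\varphi_{-i}}\big[(\mathcal P_1(\varphi_1),\dots,\mathcal P_k(\varphi_k))\text{ certifies no outcome}\big]\le \frac{kB^2}{q}.$$

### 4.1 Thresholds

A *direction pair* of buyer $i$ is an ordered pair $(\alpha,\alpha')$ of distinct values of $a_i$. There are at most $B^2$ such pairs. A set $X$ is *split* by a number $\theta$ in direction $w$ if it contains points $x,x'$ with $x'\cdot w\le\theta<x\cdot w$.

**Claim 4.2.** *Fix $i$, $g$ and the sets $X_j$ for $j\ne i$. These determine thresholds $\theta_{\alpha,\alpha'}\in\mathbb R\cup\{+\infty\}$, one for each direction pair of buyer $i$, with the following property. If $x\in X$, and some outcome is certified when $X_i=\{x\}$ but none is certified when $X_i=X$, then $X$ is split by some $\theta_{\alpha,\alpha'}$ in direction $\alpha-\alpha'$.*

*Proof.* When $a_i(o)=a_i(o')$, inequality (2) does not involve $X_i$. For each value $\alpha$ of $a_i$, at most one outcome with $a_i(o)=\alpha$ satisfies (2) against all other outcomes with that value. Call it $o_\alpha$ if it exists, and in that case set
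$$\theta_{\alpha,\alpha'}=\max_{o':\,a_i(o')=\alpha'}\Big(g(o')-g(o_\alpha)-\sum_{j\ne i}\min_{x\in X_j}x\cdot\big(a_j(o_\alpha)-a_j(o')\big)\Big).$$
If $o_\alpha$ does not exist, set $\theta_{\alpha,\alpha'}=+\infty$.

Only outcomes of the form $o_\alpha$ can be certified. Moreover, $o_\alpha$ is certified exactly when every point $x'\in X_i$ satisfies $x'\cdot(\alpha-\alpha')>\theta_{\alpha,\alpha'}$ for all $\alpha'\neq\alpha$. Suppose that $\{x\}$ certifies $o_\alpha$ and $X$ does not. Then $x$ satisfies all these inequalities, while some $x'\in X$ violates one. This is the required split. ∎

### 4.2 Proof of Lemma 4.1

**Quantiles.** For a random variable $Z$ with values in $\mathbb R\cup\{+\infty\}$, consider the finite numbers among
$$\inf\{x\in\mathbb R:\Pr[Z\le x]\ge \ell/q\},\qquad \ell=1,\dots,q-1.$$
They divide $\mathbb R$ into *pieces*: the numbers themselves, and the open intervals that remain. Each open piece contains $Z$ with probability at most $1/q$.

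We will use the following observation twice. Suppose that all values $x\cdot w$, for $x\in X$, lie in one piece, and that $\theta$ splits $X$ in direction $w$. Then that piece is open and contains $\theta$.

**The partitions.** We first define coarser partitions $\mathcal Q_i$. Two points $x,x'\in\Phi_i$ lie in the same cell of $\mathcal Q_i$ if, for every direction pair of buyer $i$, the numbers $x\cdot(\alpha-\alpha')$ and $x'\cdot(\alpha-\alpha')$ lie in the same piece for the random variable $\varphi_i\cdot(\alpha-\alpha')$.

Next, let $\Theta^i_{\alpha,\alpha'}$ be the thresholds of Claim 4.2 for buyer $i$ when $X_j=\mathcal Q_j(\varphi_j)$ for all $j\ne i$. They are functions of $g$ and $\varphi_{-i}$ only. We obtain $\mathcal P_i$ from $\mathcal Q_i$ by also requiring, for every direction pair, that $x\cdot(\alpha-\alpha')$ and $x'\cdot(\alpha-\alpha')$ lie in the same piece for $\Theta^i_{\alpha,\alpha'}$.

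**Number of cells.** The cell of a point is determined by its position (below, on, or above) relative to $H\le2B^2q$ hyperplanes. The maximum number $f(H,d)$ of such sign patterns in $\mathbb R^d$ satisfies
$$f(H,d)\le f(H-1,d)+2f(H-1,d-1),\qquad f(0,d)=f(H,0)=1.$$
Hence $f(H,d)\le\sum_{\ell\le d}2^\ell\binom H\ell\le(2H+1)^d\le(5B^2q)^d$.

**Coarsening the other buyers.** Fix $i$ and the value of $\varphi_i$. Start with $X_j=\{\varphi_j\}$ for all $j$. These sets almost surely certify an outcome. Now, for each $j\ne i$ in turn, replace $X_j$ by $\mathcal Q_j(\varphi_j)$.

Consider the step for buyer $j$. His thresholds are functions of $g$ and of the other buyers' current sets, so they are independent of $\varphi_j$. Condition on them. If certification is lost in this step, then by Claim 4.2 some threshold $\theta_{\alpha,\alpha'}$ splits $\mathcal Q_j(\varphi_j)$. By the observation, $\varphi_j\cdot(\alpha-\alpha')$ then lies in the open piece that contains $\theta_{\alpha,\alpha'}$. This has probability at most $1/q$ for each direction pair. So the step loses certification with probability at most $B^2/q$.

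**Coarsening buyer $i$.** Now replace $X_i$ by $\mathcal P_i(\varphi_i)$. At this point buyer $i$'s thresholds are the $\Theta^i_{\alpha,\alpha'}$. If certification is lost, then one of them lies in the open piece, for its own distribution, that contains the fixed number $\varphi_i\cdot(\alpha-\alpha')$. Again this has probability at most $B^2/q$.

In total, certification survives with probability at least $1-kB^2/q$. Finally, shrinking each $\mathcal Q_j(\varphi_j)$ to $\mathcal P_j(\varphi_j)$ preserves it. ∎

## 5 BIC auction protocols for many buyers

**Theorem 5.1.** *Consider an $(m,d,B)$-environment with $k$ independent buyers, and a BIC mechanism $\mathcal M$ whose interim payments lie in $[0,U]$. There is a BIC streaming protocol such that:*

1. *Almost every type of every buyer has the same expected allocation and payment as in $\mathcal M$.*
2. *The protocol is fast, in the sense of (1).*
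3. *If all buyers except at most one follow their suggested strategies, then each buyer sends $O(md\log(kmB))$ bits in expectation. This holds for every type and every strategy of the remaining buyer.*

We first remove payments. Add a component $\Omega_0=\{0,1\}^k$ in which $o_i=1$ means that buyer $i$ pays $U$. His allocation in this component is $(o_i,0,\dots,0)$, and his value for its first coordinate is $-U$. We may assume $U>0$. Let $\mathcal M$ set $o_i=1$ with probability $\mathbb E[p_i\mid t_i]/U$.

This changes no interim quantity. From now on there are $m+1$ components and no payments. Put $D=(m+1)d$ and
$$q_r=2^rk(m+1)B^2,\qquad b_r=(m+1)\big\lceil d\log(5B^2q_r)\big\rceil .$$
These block lengths do not depend on the prior or on the mechanism.

### 5.1 Finite priors

**Lemma 5.2.** *Suppose that each buyer has finitely many types, all of positive probability. Let $z$ be the reduced form of any mechanism, and let $\eta>0$. There are a stopping rule with block lengths $b_r$ and a codeword $\sigma_i(\tau)\in S$ for each type $\tau$ of each buyer $i$ such that, when the other buyers use their codewords:*

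- *(a) the protocol is fast;*
- *(b) $\|\Pi_i(\sigma_i(\tau))-z_i(\tau)\|_\infty\le\eta$ for every $\tau$;*
- *(c) for every $s\in S$ there is a type $\tau$ with $\Pi_i(s)=\Pi_i(\sigma_i(\tau))$.*

*Proof.* Apply Lemma 3.1 to each component separately. This gives one noisy maximizer per component. Since $\Omega$ is a product, running all of them gives a feasible outcome, and the reduced form of the combined rule is within $\eta$ of $z$.

**Codewords.** For each round $r$ and each component, take the partitions of Lemma 4.1 with $q=q_r$. The $r$-th block of $\sigma_i(\tau)$ lists, for each component, the cell that contains the virtual value of $\tau$. This fits in $b_r$ bits.

**Invalid messages.** The seller corrects each buyer's string one block at a time. If the corrected prefix followed by the new block is a prefix of one of his codewords, she keeps the block. Otherwise she replaces it by the lexicographically first block with this property. There are finitely many codewords, so the corrected version of any infinite string is a codeword.

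**Stopping.** The seller privately draws the noise for every component. She stops in the first round in which the announced cells certify an outcome in every component, and she outputs these outcomes. Averaging over the noise gives a stopping rule $y$.

**Analysis.** Suppose that buyer $i$ uses $\sigma_i(\tau)$. By Lemma 4.1 and a union bound over components, the round-$r$ cells fail to certify with probability at most
$$(m+1)kB^2/q_r=2^{-r}.$$
So the protocol stops almost surely, and it outputs the outcome of the noisy maximizers. This proves (b). Every string has the same effect as some codeword, which gives (a) and (c). ∎

### 5.2 Proof of Theorem 5.1

Let $z_i(t_i)\in[0,1]^D$ be the reduced form of $\mathcal M$. Let $\mu_i$ be the distribution of $z_i(t_i)$, and let $K_i$ be the support of $\mu_i$. Then $K_i$ is contained in the closure of the range of $z_i$.

**Discretization.** For an integer $N$, partition $[0,1]^D$ into cubes of side $1/N$. Define the *coarse type* of buyer $i$ to be the cube containing $z_i(t_i)$, ignoring cubes of probability zero.

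Consider the mechanism that receives the coarse types, resamples each full type conditioned on its coarse type, and runs $\mathcal M$. By independence, its reduced form at a coarse type $\tau$ is $\mathbb E[z_i(t_i)\mid\tau]$. This vector is within $1/N$ of every point of the cube $\tau$, and that cube meets $K_i$.

Apply Lemma 5.2 with $\eta=1/N$. We obtain a fast stopping rule $y^N$, codewords, and maps $\Pi_i^N$. Let $\nu_i^N$ be the joint distribution, on $[0,1]^D\times S$, of $z_i(t_i)$ and the codeword of the coarse type. Parts (b) and (c) of the lemma give
$$\|\Pi_i^N(s)-z\|_\infty\le 2/N\quad\text{for $\nu_i^N$-almost every }(z,s), \tag{3}$$
$$\operatorname{dist}_\infty\big(\Pi_i^N(s),K_i\big)\le2/N\quad\text{for every }s\in S. \tag{4}$$

**The limit protocol.** A stopping rule has countably many entries, all in $[0,1]$, and $[0,1]^D\times S$ is a compact metric space. So along a subsequence, $y^N$ converges entrywise to some $y$, and each $\nu_i^N$ converges weakly to some $\nu_i$. The limit $y$ is a stopping rule, and the first marginal of $\nu_i$ is $\mu_i$.

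Define $\Pi_i$ from $y$, with each other buyer $j$ drawing his string from the second marginal of $\nu_j$. The set of strings with a given prefix is both open and closed, so the probability of every prefix converges.

Fix $r$, and consider the probability of stopping within $r$ rounds with a given outcome when buyer $i$ uses $s$. It depends only on the first $r$ blocks of $s$. It is a polynomial in finitely many entries of the stopping rule and finitely many prefix probabilities. Hence it converges, uniformly in $s$.

Two facts follow. First, the limit protocol satisfies (1). Second, rounds after the $r$-th contribute at most $2^{-r}$ to each coordinate of $\Pi_i^N$ and of $\Pi_i$. Therefore $\Pi_i$ is continuous and $\Pi_i^N\to\Pi_i$ uniformly.

By (3), uniform convergence and weak convergence,
$$\int\|\Pi_i(s)-z\|_\infty\,d\nu_i(z,s)=0 .$$
Together with (4), this gives
$$\Pi_i(s)=z\ \text{ for $\nu_i$-almost every }(z,s),\qquad\text{and}\qquad \Pi_i(S)\subseteq K_i. \tag{5}$$

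**Suggested strategies.** Type $t_i$ draws his string from the conditional distribution of $s$ under $\nu_i$, given $z=z_i(t_i)$. Overall, buyer $i$'s string is then distributed as the second marginal of $\nu_i$, as we assumed when defining the maps $\Pi_j$. By (5), for almost every type, the chosen string almost surely satisfies $\Pi_i(s)=z_i(t_i)$. This proves item 1.

Each type in the remaining null set instead uses the lexicographically first string that maximizes $v_i(t_i)\cdot\Pi_i(s)$. Such a string exists because $S$ is compact and $\Pi_i$ is continuous. This change does not affect the distribution of strings.

**Incentive compatibility.** Since $\mathcal M$ is BIC,
$$v_i(t_i)\cdot z_i(t_i)\ge v_i(t_i)\cdot z$$
for every $z$ in the range of $z_i$, and hence for every $z\in K_i$. By (5), every string gives buyer $i$ an expected allocation in $K_i$. So no string, and no distribution over strings, improves on $z_i(t_i)$. The types in the null set best respond by definition.

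**Communication complexity.** By (1), round $r$ takes place with probability at most $2^{-(r-1)}$. Since $b_r=O\big(md\,(r+\log(kmB))\big)$, each buyer sends at most
$$\sum_{r\ge1}2^{-(r-1)}b_r=O(md\log(kmB))$$
bits in expectation. ∎

### 5.3 Auctions

**Corollary 5.3.** *Consider $k$ independent buyers, $n$ items, and any BIC auction with interim payments in $[0,U]$. There is a BIC streaming protocol with the same revenue and welfare, and the same interim utility for almost every type, in which each buyer sends in expectation:*

- *$O(n\log(kn))$ bits for additive or unit-demand valuations;*
- *$O(n(n+\log k))$ bits for valuations that are additive up to a public downward-closed constraint, such as a matroid;*
- *$O(2^n(n+\log k))$ bits for arbitrary valuations.*

*In particular, this applies to every revenue-optimal BIC auction with bounded payments.*

*Proof.* For additive buyers, use one component per item, so that $(m,d,B)=(n,1,2)$.

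Next suppose that $v_i(T)$ is the maximum of $\sum_{j\in T'}v_{ij}$ over subsets $T'\subseteq T$ in a public downward-closed family. Modify the auction so that each buyer receives only the best such subset of his bundle, according to his report. Truthful values are unchanged and no misreport becomes more attractive, so the auction remains BIC. Values are now linear in the indicator vector of the bundle. Thus $m=1$, $d=n$ and $B\le2^n$. For unit-demand buyers, $B\le n+1$.

For arbitrary valuations, let $a_i(o)$ be the unit vector indexed by buyer $i$'s bundle, so that $m=1$ and $d=B=2^n$. In each case apply Theorem 5.1. ∎

**Remark 5.4.** Interim individual rationality is inherited from $\mathcal M$, for almost every type. When values are bounded, applying the corollary to the VCG auction gives a protocol that allocates efficiently with probability $1$. Theorem 5.1 concerns communication only, and we make no claim about the time needed to compute the protocol.

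## 6 Communication lower bound for ex-post incentives

Our lower bounds apply to all protocols, not just streaming ones. The seller may send arbitrary messages, coins may be private or shared, and we count only the buyers' bits, in expectation over the prior.

We use one standard fact. Once all coins are fixed, the transcripts form a prefix-free set, and the type profiles that produce a given transcript form a product set.

We call a protocol *ex-post IC* if the mechanism induced by its suggested strategies is ex-post IC.

**Theorem 6.1.** *For every $N\ge2$ there are a $(1,8,8)$-environment with two independent buyers and an ex-post IC mechanism such that every ex-post IC protocol with the same reduced form uses at least $\frac1{20}\log N-1$ bits in expectation.*

*Proof.*

**Construction.** The outcomes are the triples $(w,y,z)\in\{0,1\}^3$. Each buyer's allocation is the unit vector indexed by the outcome. Put $\varepsilon=1/(40N^3)$ and $L=4^{N+1}$.

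Buyer 1 has a uniformly random type $(x,h,s)\in\{0,1\}^N\times[N]\times\{1,2\}$. Let $\theta_x=\sum_jx_j2^{-j}$. His value is
$$L\theta_x\,w+s\,y+\varepsilon h\,z .$$
Buyer 2 has a uniformly random type $j\in[N]$, and his value is $\varepsilon(j-\frac12)(1-z)$.

The mechanism has three parts.

- It sets $w=1$ with probability $\theta_x$, and charges buyer 1 the amount $L\theta_x^2/2$.
- It sets $y=x_j$, free of charge.
- It chooses $z$ by a second-price auction, so $z=1$ exactly when $h\ge j$.

Reporting $x'\ne x$ costs buyer 1 at least $L(\theta_x-\theta_{x'})^2/2\ge2$ in the first part, and gains him at most $2$ in the second. His report of $s$ is ignored. The third part is truthful, and it is the only part that matters to buyer 2. So the mechanism is ex-post IC.

**The reduced form determines $z$.** Consider any ex-post IC mechanism with the same reduced form. The quantity $\mathbb E[z\,(h-j+\frac12)]$ depends only on the reduced form. It attains its maximum only if $z=\mathbf 1[h\ge j]$ almost surely on every profile. So the new mechanism chooses $z$ in this way too.

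**Ex-post incentives determine $y$.** Fix $x$, and let $Y_j(h,s)$ be the probability that $y=1$ on the profile $((x,h,s),j)$. The reduced form gives, for all $h$ and $s$,
$$\sum_{j\le N}Y_j(h,s)=\sum_{j\le N}x_j,\qquad\sum_{j\le h}Y_j(h,s)=\sum_{j\le h}x_j. \tag{6}$$
The first identity comes from the event $y=1$, and the second from the event $y=z=1$.

Fix $j$, and add the two incentive constraints between the types $(x,h,2)$ and $(x,h',1)$. The payments and the $w$-terms cancel, leaving
$$Y_j(h,2)-Y_j(h',1)\ge-\varepsilon N .$$
By the first identity in (6), these differences sum to zero over $j$. So each has absolute value at most $\varepsilon N^2$. Hence, for each $j$, any two of the numbers $Y_j(h,s)$ differ by at most $\delta:=2\varepsilon N^2$.

Now subtract the second identity in (6) for $h=j-1$ from the same identity for $h=j$. (For $j=1$, use the identity for $h=1$ directly.) This gives $|Y_j(j,s)-x_j|\le N\delta$. Therefore
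$$|Y_j(h,s)-x_j|\le(N+1)\delta\le\tfrac1{10}\qquad\text{for all }h,s,j .$$

**Communication.** A protocol that induces this mechanism outputs $x_j$ with error at most $1/10$. Let $C$ be its expected cost, and cut it off after $10C$ bits. By Markov's inequality the error becomes at most $1/5$. Fix the coins, $h$ and $s$ so that the error over uniform $(x,j)$ is still at most $1/5$.

There are now at most $2^{10C}$ transcripts. Each corresponds to a product set $A\times J$ on which the output is constant, and
$$\Big|\mathbb E\big[\mathbf 1_A(x)\mathbf 1_J(j)(-1)^{x_j}\big]\Big|\le\frac1N\,\mathbb E\Big|\sum_{j\in J}(-1)^{x_j}\Big|\le\frac1{\sqrt N}.$$
The correlation between the output and $x_j$ is at least $3/5$. So $2^{10C}\ge\frac35\sqrt N$, which implies the theorem. ∎

## 7 Communication lower bound for correlated buyers

For correlated buyers, the classical fooling set for the greater-than function already rules out any prior-independent bound. We include the argument for completeness.

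**Theorem 7.1.** *For every $N$ there is a correlated prior for two buyers and one item under which every protocol that allocates efficiently with probability $1$ uses at least $\frac12\log N$ bits in expectation.*

*Proof.* With probability $1/2$, draw $(v_1,v_2)$ uniformly from $\{3,5,\dots,2N+1\}\times\{2,4,\dots,2N\}$. Otherwise draw $j\in[N]$ uniformly and set $(v_1,v_2)=(2j+1,2j)$.

Every profile in the product has positive probability. So for almost every choice of coins, the protocol is efficient on all of them. Fix such coins.

Suppose that $(2j+1,2j)$ and $(2j'+1,2j')$ have the same transcript, where $j<j'$. Then $(2j+1,2j')$ has that transcript too. Buyer 1 wins on this profile although his value is lower, a contradiction.

Hence these $N$ profiles have distinct transcripts. The transcripts are prefix-free, so their average length is at least $\log N$. Each of the profiles has probability at least $1/(2N)$, and the bound follows. ∎
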